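\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\DR}{\mathcal{D}^{\mathfrak R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\mathrm{p}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\rk}{rank}

\title{A DIRECT PROOF OF THE DARBOUX THEOREM\\ FOR (PRE)MULTICONTACT MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Darboux-type theorem for variational multicontact and premulticontact manifolds due to de Le\'on, Gaset, Mu\~noz-Lecanda, Rivas and Rom\'an-Roy. Starting from a transverse submanifold, we follow the flows of the Reeb vector fields and then those of the characteristic vector fields. The flow times are the required coordinates, whether or not the fields commute. The proof uses only Cartan's formula and the inverse function theorem. The involutivity and commutation properties on which the original proof rests are obtained as consequences.
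\end{abstract}

\noindent\textbf{MSC\,2020 codes:} {\sl Primary:} 53D10, 58A10. {\sl Secondary:} 53C15, 70S05.

\tableofcontents

\section{Introduction}

Contact geometry describes mechanical systems whose Lagrangian depends on the action. Its first extensions to field theory were the {\sl $k$-contact} and {\sl $k$-cocontact structures} \cite{GGMRR,Ri}, which are given by families of $1$-forms. Their Reeb vector fields commute, and adapted coordinates are found by straightening these fields simultaneously (see \cite[Proposition 3.6]{GGMRR} and \cite[Proposition 3.5]{Ri}).

A covariant framework was then proposed by M. de Le\'on, J. Gaset, M.C. Mu\~noz-Lecanda, X. Rivas and N. Rom\'an-Roy \cite{LGMRR}. It is based on a pair of $m$-forms $(\Theta,\omega)$, called a {\sl (pre)multicontact structure}. The central structural result of that work is a Darboux-type theorem \cite[Theorem 3.17]{LGMRR}: if the structure is {\sl variational}, then locally
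\[
\Theta=H(x,u,s)\,\dd^mx+f^\mu_I(x,u)\,\dd u^I\wedge\dd^{m-1}x_\mu+\dd s^\mu\wedge\dd^{m-1}x_\mu\,.
\]
Both the local field equations and the general Herglotz principle of \cite{LGMRR} are written in these coordinates.

The original proof has several stages. The Reeb and the characteristic distributions are shown to be involutive (Lemmas 3.1, 3.3 and 3.5 of \cite{LGMRR}). A Frobenius theorem for three nested distributions is proved and applied (Theorem 3.9 and Corollary 3.10). Normalized Reeb vector fields are constructed and shown to commute modulo the characteristic distribution (Propositions 3.11 and 3.13). Finally, the coefficients of $\Theta$ are determined. The later accounts known to us keep this route. The result is recalled in the survey \cite[Theorem 4.7]{GRR}, and in the recent paper \cite{LIRRV} it is deduced from the adapted charts of \cite{LGMRR}, which are restated there as Theorem 2.21. (These two papers call the structures of \cite{LGMRR} {\sl special}, to distinguish them from more general ones.)

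Our aim is to prove the same theorem, for all values of the ranks, without these preliminary stages. The reason this is possible is that the flow of a normalized Reeb vector field preserves $\Theta$ up to a multiple of $\omega$, while the flow of a characteristic vector field preserves $\Theta$ exactly. These properties concern one vector field at a time, so no Lie bracket has to be computed and the Frobenius theorem is not needed.

The tools are classical. Composing flows from a transversal is the usual way of straightening commuting vector fields \cite[Theorem 9.46]{Lee}, and compositions of non-commuting flows underlie H.J. Sussmann's orbit theorem \cite{Su}. Lemma \ref{flow} below is the computation behind the homotopy formula, and its last assertion goes back to \'E. Cartan's integral invariants \cite{Ca}. What we add is the observation that this construction gives the (pre)multicontact normal form directly.

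Section \ref{prel} contains the definitions and the lemma on flows. The theorem is proved in Section \ref{main}, and Section \ref{ex} carries out the construction for a singular Lagrangian.

Everything is smooth, and repeated upper and lower indices are summed. We write $\dd^mx=\dd x^1\wedge\dots\wedge\dd x^m$ and $\dd^{m-1}x_\mu=i(\partial/\partial x^\mu)\,\dd^mx$. References to \cite{LGMRR} follow the numbering of its arXiv version.

\section{Preliminary concepts}\label{prel}

\subsection{Multicontact and premulticontact structures}

We recall the definitions of \cite{LGMRR}. Let $\dim P=m+N$, with $N\geq m\geq1$, and let $\Theta,\omega$ be $m$-forms of constant rank on $P$. The vectors in $\ker\omega=\{v\mid i(v)\omega=0\}$ are called {\sl vertical}, and a form is {\sl semibasic} if its contraction with every vertical vector vanishes. The \textbf{Reeb distribution} and the \textbf{characteristic distribution} are
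\[
\DR=\{v\in\ker\omega\mid i(v)\dd\Theta\text{ is semibasic}\}\,,\qquad
\C=\ker\omega\cap\ker\Theta\cap\ker\dd\Theta\,.
\]
The sections of $\DR$ are the \textbf{Reeb vector fields}, and they form a module $\mathfrak R$.

\begin{definition}\label{def}
The triple $(P,\Theta,\omega)$ is a \textbf{(pre)multicontact manifold} if $\dd\omega=0$ and, for some $0\leq k\leq N-m$,
\begin{enumerate}[{\rm(1)}]\itemsep=0pt
\item $\rk\ker\omega=N$,
\item $\rk\DR=m+k$,
\item $\rk\C=k$,
\item the semibasic $(m-1)$-forms are exactly the forms $i(R)\Theta$ with $R\in\mathfrak R$.
\end{enumerate}
The \textbf{multicontact} case is $k=0$. The manifold is \textbf{variational} if $i(X)i(Y)\Theta=0$ for all vertical $X,Y$.
\end{definition}

The \textbf{dissipation form} is the $1$-form $\sigma_\Theta$ such that
\begin{equation}\label{sigma}
\sigma_\Theta\wedge i(R)\Theta=i(R)\dd\Theta\,,\qquad\text{for all }R\in\mathfrak R\,.
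\end{equation}
We do not assume its existence or uniqueness; both are proved below.

\subsection{Charts defined by successive flows}\label{flows}

Let $\Sigma$ be a submanifold through $\p\in P$, and let $X_1,\dots,X_n$ be vector fields near $\p$ whose values at $\p$ are a basis of a complement of $\T_\p\Sigma$. Denote their local flows by $\varphi^1,\dots,\varphi^n$. Let $\Phi_0\colon\Sigma\hookrightarrow P$ be the inclusion and, for $q\in\Sigma$ near $\p$ and small times, put
\[
\Phi_a(q,t^1,\dots,t^a)=\varphi^a_{t^a}\big(\Phi_{a-1}(q,t^1,\dots,t^{a-1})\big)\,,\qquad a=1,\dots,n\,.
\]
The differential of $\Phi=\Phi_n$ at $(\p,0)$ is the identity on $\T_\p\Sigma$ and sends $\partial/\partial t^a$ to $X_a(\p)$. By the inverse function theorem, $\Phi$ identifies a neighbourhood of $(\p,0)$ in $\Sigma\times\R^n$ with a neighbourhood of $\p$. We call it the \textbf{flow chart} of $(\Sigma;X_1,\dots,X_n)$. A form on $\Sigma\times\R^a$ is identified with its pull-back to $\Sigma\times\R^n$ by the projection.

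\begin{lemma}\label{flow}
For every differential form $\alpha$ and each fixed $a$,
\begin{equation}\label{key}
\Phi_a^*\alpha=\Phi_{a-1}^*\alpha
+\int_0^{t^a}\Phi_{a-1}^*(\varphi^a_\lambda)^*\Lie_{X_a}\alpha\;\dd\lambda
+\dd t^a\wedge\Phi_a^*\,i(X_a)\alpha\,.
\end{equation}
In particular, if $i(X_a)\alpha=0$ and $i(X_a)\dd\alpha=0$, then $\Phi_a^*\alpha=\Phi_{a-1}^*\alpha$.
\end{lemma}
\begin{proof}
Write $\Phi_a^*\alpha=\gamma+\dd t^a\wedge\beta$, where $\gamma$ and $\beta$ do not contain $\dd t^a$. The field $\partial/\partial t^a$ is $\Phi_a$-related to $X_a$, so contracting with it gives $\beta=\Phi_a^*\,i(X_a)\alpha$. Restricting to the slice $t^a=\lambda$ gives $\gamma|_{t^a=\lambda}=\Phi_{a-1}^*(\varphi^a_\lambda)^*\alpha$. Now integrate $\frac{\dd}{\dd\lambda}(\varphi^a_\lambda)^*\alpha=(\varphi^a_\lambda)^*\Lie_{X_a}\alpha$ to obtain \eqref{key}. The last assertion follows from Cartan's formula.
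\end{proof}

\section{The Darboux theorem}\label{main}

\subsection{Statement and proof}

The indices range over $1\leq\mu\leq m$, $1\leq I\leq N-m-k$ and $1\leq r\leq k$. The last two ranges may be empty.

\begin{theorem}[{\cite[Theorem 3.17]{LGMRR}}]\label{darboux}
Every point $\p$ of a variational (pre)multicontact manifold $(P,\Theta,\omega)$ lies in a chart $(U;x^\mu,u^I,s^\mu,w^r)$ in which $\omega=\dd^mx$ and
\begin{equation}\label{normal}
\Theta=H(x,u,s)\,\dd^mx+f^\mu_I(x,u)\,\dd u^I\wedge\dd^{m-1}x_\mu+\dd s^\mu\wedge\dd^{m-1}x_\mu\,.
\end{equation}
This chart is adapted to the structure, that is,
\begin{equation}\label{adapted}
\ker\omega=\Big\langle\pd{}{u^I},\pd{}{s^\mu},\pd{}{w^r}\Big\rangle\,,\qquad
\DR=\Big\langle\pd{}{s^\mu},\pd{}{w^r}\Big\rangle\,,\qquad
\C=\Big\langle\pd{}{w^r}\Big\rangle\,.
\end{equation}
Moreover, \eqref{sigma} has a unique solution, and on $U$ it is $\displaystyle\sigma_\Theta=\pd{H}{s^\mu}\,\dd x^\mu$.
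\end{theorem}

\begin{proof}
{\sl Step 1: the form $\omega$.} Take a local frame of $\ker\omega$ and an $m$-dimensional submanifold $M$ through $\p$ transverse to $\ker\omega$. Let $z^1,\dots,z^N$ be the times of the corresponding flow chart. Since $\dd\omega=0$, Lemma \ref{flow} shows that, in this chart, $\omega$ is the pull-back of its restriction to $M$. That restriction is therefore a volume form, and it becomes $\dd^mx$ after integrating its coefficient with respect to the first coordinate. Thus $\omega=\dd^mx$ in a chart $(x,z)$. The vertical vectors are those annihilated by all the $\dd x^\mu$, and the semibasic forms are those involving only the differentials $\dd x^\mu$.

\smallskip
{\sl Step 2: the chart.} By condition (4), applied to $\dd^{m-1}x_\mu$ times a cut-off function, there are Reeb vector fields $R_\mu$ such that, near $\p$,
\begin{equation}\label{reeb}
i(R_\mu)\Theta=\dd^{m-1}x_\mu\,,\qquad\text{and hence}\qquad
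\Lie_{R_\mu}\Theta=i(R_\mu)\dd\Theta=\Gamma_\mu\,\dd^mx
\end{equation}
for some functions $\Gamma_\mu$. By condition (3), $\C$ has a local frame $Z_1,\dots,Z_k$. The vertical fields $R_\mu,Z_r$ are linearly independent, because contraction with $\Theta$ kills the $Z_r$ and sends the $R_\mu$ to independent forms. After a linear change of the $z$'s, their values at $\p$ are the last $m+k$ coordinate vectors. Let $\Sigma$ be the slice on which these last $m+k$ coordinates vanish, and let $(x^\mu,u^I)$ be the remaining coordinates, restricted to $\Sigma$.

Our chart is the flow chart $\Phi$ of $(\Sigma;R_1,\dots,R_m,Z_1,\dots,Z_k)$, with times $(s^\mu,w^r)$. All these flows are vertical and so preserve the functions $x^\mu$. In particular, we still have $\omega=\dd^mx$.

\smallskip
{\sl Step 3: the form $\Theta$.} Substituting \eqref{reeb} into \eqref{key}, we find for each $\mu=1,\dots,m$ that
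\[
\Phi_\mu^*\Theta=\Phi_{\mu-1}^*\Theta+h_\mu\,\dd^mx+\dd s^\mu\wedge\dd^{m-1}x_\mu\qquad\text{(no sum)}\,,
\]
where $h_\mu$ is a function of $(x,u,s^1,\dots,s^\mu)$. By the last assertion of Lemma \ref{flow}, the flows of the $Z_r$ change nothing: $\Phi^*\Theta=\Phi_m^*\Theta$. Adding up,
\begin{equation}\label{general}
\Phi^*\Theta=\theta+h(x,u,s)\,\dd^mx+\dd s^\mu\wedge\dd^{m-1}x_\mu\,,
\end{equation}
where $h=h_1+\dots+h_m$ and $\theta=\Phi_0^*\Theta$ is a form in the variables $(x,u)$ alone. The vectors $\partial/\partial u^I$ on $\Sigma$ are vertical, so the variational condition says that no term of $\theta$ contains two differentials $\dd u^I$. Hence
\[
\theta=h_0(x,u)\,\dd^mx+f^\mu_I(x,u)\,\dd u^I\wedge\dd^{m-1}x_\mu\,,
\]
and \eqref{normal} holds with $H=h_0+h$.

\smallskip
{\sl Step 4: the distributions and the dissipation form.} From \eqref{general} we read off
\begin{equation}\label{contr}
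i\Big(\pd{}{s^\mu}\Big)\Theta=\dd^{m-1}x_\mu\,,\quad
i\Big(\pd{}{s^\mu}\Big)\dd\Theta=\pd{h}{s^\mu}\,\dd^mx\,,\quad
i\Big(\pd{}{w^r}\Big)\Theta=0\,,\quad
i\Big(\pd{}{w^r}\Big)\dd\Theta=0\,.
\end{equation}
So the $\partial/\partial s^\mu$ and $\partial/\partial w^r$ lie in $\DR$, and the $\partial/\partial w^r$ lie in $\C$. Together with $\omega=\dd^mx$, the ranks in conditions (2) and (3) give \eqref{adapted}.

Equation \eqref{sigma} is pointwise linear in $R$, so on $U$ it reduces to
\[
\sigma_\Theta\wedge\dd^{m-1}x_\mu=\pd{h}{s^\mu}\,\dd^mx\,,\qquad \mu=1,\dots,m\,.
\]
These equations force the components of $\sigma_\Theta$ along $\dd u,\dd s,\dd w$ to vanish. Since $\dd x^\nu\wedge\dd^{m-1}x_\mu=\delta^\nu_\mu\,\dd^mx$, their only solution is $(\partial h/\partial s^\mu)\,\dd x^\mu=(\partial H/\partial s^\mu)\,\dd x^\mu$. By uniqueness, these local solutions agree on overlaps and define $\sigma_\Theta$ on $P$.
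\end{proof}

\subsection{Some consequences}

\begin{remark}
The variational condition was used only to expand $\theta$. Hence \eqref{adapted}, \eqref{general} and \eqref{contr} hold on every (pre)multicontact manifold, which proves \cite[Corollary 3.10]{LGMRR} and \cite[Theorem 2.21]{LIRRV}. The other properties of these manifolds used in the original proof are now visible in the chart:
\begin{enumerate}[(i)]\itemsep=0pt
\item $\DR$ and $\C$ are involutive, since they are spanned by coordinate fields.
\item $\DR\cap\ker\Theta=\C$, by \eqref{contr}.
\item The Reeb vector fields with $i(R_\mu)\Theta=\dd^{m-1}x_\mu$ are exactly the sums of $\partial/\partial s^\mu$ and a section of $\C$. So their brackets lie in $\C$, and for $k=0$ they are unique and commute.
\end{enumerate}
\end{remark}

\begin{remark}
Condition \eqref{adapted} alone does not imply $i(\partial/\partial s^\mu)\Theta=\dd^{m-1}x_\mu$, as the substitution $s^\mu\mapsto2s^\mu$ shows. A chart given by the Frobenius theorem therefore needs a further normalization of the $s^\mu$, which is implicit in \cite{LGMRR}. The flow chart has this normalization by construction. Likewise, $H$ is independent of the $w^r$ simply because the characteristic flows are applied last.
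\end{remark}

\section{An example}\label{ex}

The following singular Lagrangian system shows the construction at work with fields that do not commute. Take $m=2$ and $P=\R^7$, with coordinates $(x^1,x^2,y,y_1,y_2,z^1,z^2)$ and $\omega=\dd^2x$, where $z^1,z^2$ are the action variables. The Lagrangian $L=\frac12e^{z^1}(y_1)^2$ has the Lagrangian form
\[
\Theta=\tfrac12e^{z^1}(y_1)^2\,\dd^2x-e^{z^1}y_1\,\dd y\wedge\dd^1x_1+\dd z^\mu\wedge\dd^1x_\mu\,.
\]
A vertical vector is in $\DR$ if, and only if, it annihilates the functions $y$ and $e^{z^1}y_1$. It follows that the structure is premulticontact with $k=1$, and that we may take
\[
R_1=\pd{}{z^1}-y_1\pd{}{y_1}\,,\qquad R_2=\pd{}{z^2}+z^1\pd{}{y_2}\,,\qquad Z=\pd{}{y_2}\,.
\]
We have chosen $R_2$ so that $[R_1,R_2]=Z\neq0$. Let $\Sigma=\{z^1=z^2=y_2=0\}$, on which $u^1=y$ and $u^2=y_1$. The flow chart is
\[
y=u^1\,,\qquad y_1=e^{-s^1}u^2\,,\qquad y_2=w+s^1s^2\,,\qquad z^\mu=s^\mu\,,
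\]
and in it
\[
\Theta=\tfrac12e^{-s^1}(u^2)^2\,\dd^2x-u^2\,\dd u^1\wedge\dd^1x_1+\dd s^\mu\wedge\dd^1x_\mu\,,\qquad
\sigma_\Theta=-\tfrac12e^{-s^1}(u^2)^2\,\dd x^1\,.
\]
Note that $\partial/\partial s^1=R_1+s^2Z$. The chart does not straighten the chosen fields, and the proof never requires it to.

\section{Conclusions and outlook}

The Darboux-type theorem for variational (pre)multicontact manifolds follows from the identity \eqref{key}, applied first to $\omega$ and then to $\Theta$. The same argument covers the multicontact and the premulticontact cases, and it produces the chart explicitly from any choice of normalized Reeb fields, characteristic frame and transverse slice.

Steps 1--3 do not use condition (2) of Definition \ref{def}, nor the inclusion of all the forms $i(R)\Theta$ among the semibasic ones. Thus \eqref{general} remains valid when the Reeb distribution is larger. This may be useful for the more general structures of \cite{LIRRV}.

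\end{document}
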